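\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
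\newcommand{\m}{\mathfrak m}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\dlog}{d\log}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Gr}{\operatorname{Gr}}

\begin{document}

\title[A logarithmic $\p\bp$-lemma on crossing spaces]{A logarithmic $\p\bp$-lemma on crossing spaces, with applications to deformations and smoothings of Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend R.~Zhang's twisted logarithmic $\p\bp$-lemma to compact complex spaces that are locally finite quotients of unions of coordinate subspaces and whose components lie in Fujiki's class $\sC$. It follows that weighted log Calabi--Yau pairs with these singularities have unobstructed locally trivial deformations. For normal crossings this answers a question of Zhang.

We then go beyond locally trivial deformations. A normal crossing log Calabi--Yau pair in class $\sC$, with arbitrary real weights in $[0,1]$, has a semistable smoothing if and only if it is $d$-semistable. Finally, we show that the range of weights in the unobstructedness theorem is optimal, and that the solution in the $\p\bp$-lemma cannot in general be chosen exact.
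\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and main results}
The theorem of Bogomolov, Tian and Todorov states that a compact K\"ahler manifold with trivial canonical bundle has unobstructed deformations. Its logarithmic version concerns a compact manifold $X$, a simple normal crossing divisor $D=\sum D_i$, and rational weights $a_i\in[0,1]$ such that $K_X+\sum a_iD_i$ is $\Q$-linearly trivial. The conclusion is that the locally trivial deformations of $(X,D)$ are unobstructed.

For projective $X$ this is due to Katzarkov--Kontsevich--Pantev \cite[\S4.3.3(iii)]{KKP}. Special weights were treated in \cite{Iac,LRW,Wan}. Zhang proved the K\"ahler case \cite[Theorem A]{Z1} by means of a logarithmic $\p\bp$-lemma conjectured by Wan \cite[Theorem B]{Z1}. He later extended both results to Fujiki manifolds \cite[Theorems 3.5 and 3.6]{Z2}.

Less is known for singular $X$. Projective simple normal crossing Calabi--Yau varieties without boundary are treated in \cite[\S4.3.3(iv)]{KKP} by mixed Hodge theory. Graf--Schwald \cite{GS} treat normal K\"ahler spaces with quotient or toroidal singularities, again without boundary. Zhang asks in \cite[\S1.3]{Z1} whether his two theorems extend to K\"ahler normal crossing varieties, by analytic methods and without mixed Hodge theory. We show that they do, for a larger class of spaces.

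\begin{definition}\label{def}
Let $\cP$ be a non-empty family of subsets of $\{1,\dots,k\}$, closed under passing to subsets, and let $0\le l\le k'$. In $\C^k\times\C^{k'}$, with coordinates $(x,y)$, put
\[
V_I=\{x_i=0\text{ for } i\notin I\},\qquad V=\bigcup_{I\in\cP}V_I,\qquad
\p V=\bigl(V\cap\{y_1\cdots y_l=0\}\bigr)\cup\bigcup_{I\in\cP\text{ not maximal}}V_I .
\]
Choose real weights $a_1,\dots,a_l\in[0,1)$. On $V_I$ put
\[
\Delta_I=\sum_{i\in I}\{x_i=0\}+\sum_{j\le l}a_j\{y_j=0\}.
\]
A \emph{crossing pair} is a reduced compact complex space $X$ with a reduced subspace $D$ and an orbifold atlas in which each point has a neighbourhood of the form $(V,\p V,0)/\Gamma$. The finite group $\Gamma$ must act freely in codimension one on the normalization of $V$. The groups and the changes of charts must preserve the weights.

The $\Delta_I$ define a real divisor $\Delta^\nu$ on the normalization $\nu\colon X^\nu\to X$. The pair is \emph{Calabi--Yau} if $c_1(K_{X^\nu}+\Delta^\nu)=0$ in $H^2(X^\nu,\mathbb R)$. It is \emph{in class $\sC$} if each component of $X$ is bimeromorphic to a compact K\"ahler manifold.
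\end{definition}

The main example is a \emph{normal crossing pair}. Here $X$ is locally $\{x_1\cdots x_k=0\}\subset\C^{n+1}$ and $D$ is locally $\{y_1\cdots y_l=0\}$. The branches of $D$ carry locally constant weights in $[0,1]$, and $\Delta$ is their weighted sum. Counting the branches of weight one among the $x_i$, we obtain a crossing pair $(X,D\cup\operatorname{Sing}X)$. It has the same locally trivial deformations as $(X,D)$, and $K_{X^\nu}+\Delta^\nu=\nu^*(K_X+\Delta)$. The case $k=1$ is the setting of \cite{Z1,Z2}. Other examples have quotient singularities, pinch points, or arbitrary Stanley--Reisner singularities.

\begin{bigthm}\label{A}
The locally trivial deformations of a Calabi--Yau crossing pair in class $\sC$ are unobstructed.
\end{bigthm}

\begin{remark}
The hypotheses concern only the normalization. The space $X$ need not be K\"ahler, Cohen--Macaulay or equidimensional, and no condition is placed on the gluing. For example, one may glue two fibres of $S\times\mathbb P^1$ by an automorphism of a K3 surface $S$. The canonical bundle is then not always torsion. The deformations of these particular spaces were computed by Jiang \cite{Jia}.
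\end{remark}

The analytic input is the next theorem. In it, $A^{r,q}(N)$ is the space of smooth $(0,q)$-forms with values in logarithmic $r$-vector fields twisted by $N$ (\S\ref{s2}), and $D'$ is a divergence operator (\S\ref{s41}).

\begin{bigthm}\label{B}
Let $(X,D)$ be a crossing pair in class $\sC$ with rational weights. Let $N$ be a line bundle on $X$ with $c_1(\nu^*N)=c_1(K_{X^\nu}+\Delta^\nu)$ in $H^2(X^\nu,\mathbb R)$. If $\alpha\in A^{r,q}(N)$ and $\bp D'\alpha=0$, then the equation
\[
\bp\chi=D'\alpha
\]
has a solution $\chi\in A^{r-1,q-1}(N)$.
\end{bigthm}

\begin{remark}
Let $X$ be a manifold of dimension $n$, let $L$ be numerically equivalent to $\sum(1-a_i)D_i$, and put $N=K_X(D)\otimes L^*$. Then $A^{r,q}(N)=A^{0,q}(X,\Omega^{n-r}_X(\log D)\otimes L^*)$, and $D'$ is, up to sign, the operator $D'_{h^*}$ of \cite{Z1}. So Theorem \ref{B} contains Zhang's lemma. For a normal crossing pair, the same choice of $N$ gives the twisted logarithmic forms on $X^\nu$ with opposite residues along the double locus.
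\end{remark}

Local triviality cannot simply be dropped from Theorem \ref{A}, even for smooth $X$ \cite{FPR}. The deformations that smooth $X$ semistably are nevertheless unobstructed.

\begin{bigthm}\label{C}
Let $(X,D)$ be a Calabi--Yau normal crossing pair in class $\sC$, with real weights in $[0,1]$. The following are equivalent.
\begin{enumerate}
\item $X$ is $d$-semistable, that is, $\mathcal Ext^1(\Omega^1_X,\cO_X)\simeq\cO_{\operatorname{Sing}X}$.
\item $X$ is the central fibre of a proper flat map from a complex manifold $\mathcal X$ to a disc, and $D$ extends to a divisor $\mathcal D\subset\mathcal X$ such that $X+\mathcal D$ has normal crossings.
\end{enumerate}
If they hold, the logarithmic deformations of $(X,D)$ over $\C[[t]]$ are unobstructed.
\end{bigthm}

\begin{bigcor}\label{D}
Let $X$ be a compact $d$-semistable normal crossing space in class $\sC$. If $\omega_X^{-m}$ is globally generated for some $m\geq1$, then $X$ has a semistable smoothing.
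\end{bigcor}

\begin{remark}
The necessity of (1) and the case of K3 surfaces are due to Friedman \cite{F1}. Kawamata--Namikawa \cite{KN} proved smoothability for K\"ahler $X$ of dimension $n\ge3$ with $D=0$, $\omega_X\simeq\cO_X$ and $H^{n-1}(\cO_X)=H^{n-2}(\cO_{X^\nu})=0$. In the algebraic setting these vanishing hypotheses were removed, and anticanonical boundaries of weight one were allowed, in \cite{CLM,FFR,FP}. Those papers also cover singularities that we do not. The Fano case is due to Tziolas \cite{Tzi}. The new features of Theorem \ref{C} are the arbitrary weights, the merely numerical Calabi--Yau condition, and the absence of any algebraicity or vanishing hypothesis.
\end{remark}

\subsection{Idea of the proofs}
For Theorem \ref{B} we send a logarithmic form to the family of all its residues, viewed as currents on the strata. Each type of weight is handled in its own way. Weight one gives Gysin maps, fractional weights give orbifold structures, and weight zero gives restriction maps. A condition on wave front sets makes Gysin maps and restrictions available at the same time. The resulting complex satisfies the full $\p\bp$-lemma, because each stratum does.

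The argument is related to the principle of two types of Griffiths--Schmid \cite{GrS} and to the inductions on residues in \cite{LRW,Z1,CDHP}. The use of orbifold charts for fractional weights follows Cao--P\u aun \cite{CP} and \cite{Z1}. Theorem \ref{A} then follows by the Batalin--Vilkovisky formalism of \cite{BK,KKP}.

For Theorem \ref{C} we pair the obstruction with cohomology classes of logarithmic $1$-forms. We show that all these classes come from a complex of topological nature, and that such classes annihilate obstructions. Only forms of degree at most one occur, as in Friedman's work on isolated singularities \cite{F2}. This part does use mixed Hodge theory, in a variant of constructions of Steenbrink \cite{Ste} and Fujisawa \cite{Fjs}.

\subsection{Overview and outlook}
Sections \ref{s2}--\ref{s4} prove Theorem \ref{B}, and \S\ref{s5} proves Theorems \ref{A} and \ref{C}. Section \ref{s6} discusses the limits of these results. The interval $[0,1]$ in Theorem \ref{A} cannot be enlarged, and the theorem does not extend to all log canonical pairs. Also, the solution $\chi$ need not be $D'$-exact, which settles the problem raised in \cite[Remark 1.4]{Z1}. We do not treat non-simplicial toric singularities, nor irrational weights in Theorem \ref{B}.

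\medskip\noindent\textbf{Conventions.}
A deformation problem is \emph{unobstructed} if every deformation over a local Artin $\C$-algebra lifts along every surjection of such algebras. For a problem with a Kuranishi space, this is the smoothness of that space. A \emph{small extension} is a surjection $A'\to A$ whose kernel $\mathfrak j$ satisfies $\m_{A'}\mathfrak j=0$. We write $x_I=\prod_{i\in I}x_i$. Sheaves on $X$ are defined on charts and then replaced by their invariants. Taking invariants is exact, so exactness can be checked at the centre of a chart.

\section{Logarithmic polyvector fields}\label{s2}

Let $(X,D)$ be a crossing pair and $N$ a line bundle on $X$. Let $T_I$ be the bundle on $V_I$ with the commuting frame
\begin{equation}\label{frame}
x_i\p_{x_i}\ (i\in I),\qquad y_j\p_{y_j}\ (j\le l),\qquad \p_{y_j}\ (j>l).
\end{equation}
Let $T'_I$ be the bundle obtained by using $\p_{x_i}$ in place of $x_i\p_{x_i}$. A section of $T_I$ restricts to a section of $T_{I'}$ for every $I'\subset I$.

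Let $\sA^{r,q}(N)$ be the sheaf of families $(\alpha_I)_{I\in\cP}$, compatible under restriction, of smooth $(0,q)$-forms on $V_I$ with values in $\bigwedge^rT_I\otimes N$. Its space of global sections is $A^{r,q}(N)$. Let $\PV^r(N)\subset\sA^{r,0}(N)$ be the subsheaf of holomorphic families.

\begin{lemma}\label{dolb}
\begin{enumerate}
\item[(a)] $(\sA^{r,\bullet}(N),\bp)$ is a fine resolution of $\PV^r(N)$.
\item[(b)] Filter $\PV^r(N)$ by the subsheaves of families vanishing on all $V_I$ of dimension less than $e$. The graded pieces are $\bigoplus_{\dim V_I=e}x_I\bigwedge^rT'_I\otimes N$.
\item[(c)] $\PV^0(\cO_X)=\cO_X$, and $\PV^1(\cO_X)$ is the sheaf $\Theta$ of derivations of $\cO_X$ preserving the ideal of $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Trivialize $N$. Let $p_i$ be the operator that sets $x_i$, $\bar x_i$, $d\bar x_i$ and $x_i\p_{x_i}$ equal to zero. The $p_i$ are commuting projectors, and they commute with $\bp$. Expand $1=\prod_i(p_i+(1-p_i))$. This writes a germ of a compatible family uniquely as a sum over $I\in\cP$ of the terms $\prod_{i\in I}(1-p_i)\alpha_I$. Here each term is pulled back to the $V_{I'}$ with $I'\supset I$ and is zero on the others.

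The terms indexed by $I$ form a direct summand of the Dolbeault complex of $V_I$. This proves (a). The holomorphic terms indexed by $I$ are the sections that restrict to zero on each $V_{I\setminus i}$, namely those of $x_I\bigwedge^rT'_I$. This proves (b) and the first part of (c).

An invariant compatible family of vector fields acts on $\cO_X$ and preserves the ideal of $D$. Conversely, a section of $\Theta$ generates a local flow, so it lifts to $X^\nu$ and is tangent to $\nu^{-1}(D)$. The chart map is \'etale in codimension one on normalizations, so we get a section of $T_I$ for each maximal $I$. Two of these sections act in the same way on invariant functions along a common $V_{I'}$. Since $V_{I'}\to X$ is finite, hence generically an immersion, their restrictions to $V_{I'}$ agree.
\end{proof}

The $V_I$ are the components of $V$ and the intersections of weight-one divisors in them. A hypersurface $y_j=0$ with $j\le l$ is determined by its trace on $V_\emptyset$. So changes of charts permute the $V_I$ and, by (c), permute the $y_j$ with $j\le l$ up to units.

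\section{Warm-up: a single orbifold}\label{s3}

Let $S$ be a compact connected complex orbifold whose underlying space is in class $\sC$. Let $\cL$ be a unitary flat bundle on $S$ and let $\Xi\subset T^*S\setminus0$ be a closed conic set. The $\cL$-valued currents with wave front set in $\Xi$ form a double complex $\mathscr D_\Xi$ of fine sheaves. For $\Xi=\emptyset$ these are the smooth forms.

\begin{lemma}\label{poinc}
The inclusion $\mathscr D_\emptyset\subset\mathscr D_\Xi$ is a quasi-isomorphism for $\bp$ and for $\p$, both on stalks and on global sections.
\end{lemma}

\begin{proof}
Let $u$ be a $\bp$-closed germ in a chart. Let $\psi$ be a cut-off function equal to $1$ near the point, and let $\Phi$ be a fundamental solution of the Euclidean $\bp$-Laplacian. Then
\[
\psi u=\bp\bp^*(\Phi*\psi u)+\bp^*\bigl(\Phi*\bp(\psi u)\bigr).
\]
By ellipticity \cite[Theorem 8.3.1]{Hor}, $\Phi*\psi u$ has wave front set in $\Xi$, and the last term is smooth near the point. So both complexes resolve the sheaf of holomorphic forms. Both consist of fine sheaves, which gives the global statement. The proof for $\p$ is the same.
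\end{proof}

\begin{proposition}\label{orb}
The subcomplex $\im\p$ of $\mathscr D_\Xi(S)$ is acyclic for $\bp$.
\end{proposition}

\begin{proof}
We start with a fact about bounded double complexes (compare \cite{Stz}). If a morphism is a quasi-isomorphism for both $\p$ and $\bp$, then it induces an isomorphism on the $\bp$-cohomology of $\im\p$. Indeed, for a double complex $K$ there are exact sequences of $\bp$-complexes
\[
0\to(\im\p)^p\to(\ker\p)^p\to H^p_\p\to0,\qquad 0\to(\ker\p)^p\to K^p\to(\im\p)^{p+1}\to0,
\]
and the fact follows by induction on $p$ and the five lemma. By Lemma \ref{poinc}, the $\bp$-cohomology of $\im\p$ is therefore independent of $\Xi$.

If $S$ is K\"ahler, Hodge theory holds on $S$ \cite{Bai}. Let $\mathcal G$ be the Green operator. By the K\"ahler identities, a smooth $\bp$-closed form $\p v$ equals $\bp\p(-\bp^*\mathcal Gv)$, as required.

In general, we may replace $\cL$ by its invariants under the generic isotropy group, and so assume that $S$ is effective. Choose a modification of the underlying space by a compact K\"ahler manifold $Y$ such that the preimage of the orbifold locus lies in a simple normal crossing divisor $B$. Let $m$ be divisible by the orders of all isotropy groups, and let $S'$ be the orbifold obtained by taking $m$-th roots of the components of $B$. It is K\"ahler: add a small multiple of $i\p\bp\sum|s_i|^{2/m}$ to a K\"ahler form on $Y$, where the $s_i$ define the components of $B$.

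The map to the underlying space of $S$ lifts to a map of orbifolds $\mu\colon S'\to S$. Indeed, on a chart of $S'$ the monodromies around $B$ are $m$-th powers, hence trivial. So lifts exist away from $B$, and they extend by Riemann's theorem.

The composite $\mu_*\mu^*$ is the inclusion of smooth forms into all currents. It induces an isomorphism on the $\bp$-cohomology of $\im\p$, and it factors through the corresponding group for $S'$. That group is zero.
\end{proof}

\begin{corollary}\label{pure}
\begin{enumerate}
\item[(a)] The Hodge spectral sequence of $(S,\cL)$ degenerates at $E_1$, and $H^*(S,\cL)$ has a Hodge decomposition.
\item[(b)] A holomorphic line bundle on $S$ with zero real first Chern class has a flat Hermitian metric, unique up to a constant factor.
\end{enumerate}
\end{corollary}

\begin{proof}
Proposition \ref{orb}, applied to $\cL$ and $\bar\cL$, is the $\p\bp$-lemma for $\cL$-valued forms. It implies (a) by \cite[\S5]{DGMS}. Applied to a curvature form, it gives the metric in (b). Uniqueness follows from the maximum principle.
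\end{proof}

\section{General case: the residue complex}\label{s4}

In this section $(X,D)$ and $N$ are as in Theorem \ref{B}.

\subsection{Strata and the operator $D'$}\label{s41}
Put $q_j=1-a_j$, $F=\{j\le l: a_j>0\}$ and $G=\{j\le l:a_j=0\}$. Fix a common denominator $m$ of the weights. The \emph{root chart} of a chart is its cover $y_j=w_j^m$ $(j\in F)$, equipped with the group of all lifts of elements of $\Gamma$.

For $I\in\cP$ and $J\subset G$, let $V_{I,J}$ be the submanifold of the root chart given by $x_i=0$ $(i\notin I)$ and $y_j=0$ $(j\in J)$. These submanifolds glue to a compact orbifold, whose connected components we call \emph{strata}. They are finite over $X$, so they are in class $\sC$ \cite{Fjk}. The line bundles
\[
N_{I,J}=N\Bigl(-\sum_{i\in I}\{x_i=0\}+\sum_{j\in F}(mq_j-1)\{w_j=0\}+\sum_{j\in J}\{y_j=0\}\Bigr)\Big|_{V_{I,J}}
\]
glue to a line bundle $N_S$ on each stratum $S$. A frame of $N$ gives the frame $e_{I,J}=x_Iy_J^{-1}\prod_{j\in F} w_j^{1-mq_j}$ of $N_{I,J}$. Put $\cL_S=N_S\otimes K_S^{-1}$. Write $dz$ for the product of the differentials of the coordinates of $V_{I,J}$.

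\begin{lemma}\label{flat}
Each $\cL_S$ has a flat Hermitian metric. On each chart there is a holomorphic function $g$ on $V$ such that $e^{-g}e_{I,J}\otimes(dz)^{-1}$ is a flat frame for all $(I,J)$.
\end{lemma}

\begin{proof}
If $I$ is maximal and $J=\emptyset$, then $\cL_S$ is the pull-back of $N-(K_{X^\nu}+\Delta^\nu)$, so its Chern class is zero.

Now pass from $V_{I,J}$ to one of its divisors $V_{I\setminus i,J}$ or $V_{I,J\cup j}$. Adjunction identifies the restriction of the first bundle $\cL$ with the second, and matches the frames $e\otimes(dz)^{-1}$ up to sign. This identification is global on the finite \'etale cover of the smaller stratum that records the choice of the larger branch. By induction, every $\cL_S$ has zero real Chern class.

By Corollary \ref{pure}(b), the flat metrics exist and the identifications preserve their Chern connections. So the functions $g_{I,J}$ defined on the individual $V_{I,J}$, normalized to vanish at the origin, are compatible under restriction. They are invariant under $w_j\mapsto e^{2\pi i/m}w_j$. Hence they come from one function on $V$.
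\end{proof}

We write polyvector-valued forms as polynomials in the odd symbols $d\bar z$ and $\zeta_z=\p/\p z$, where $z$ runs over the coordinates. In the frame $e_{I,J}$, define
\begin{equation}\label{div}
D'=\sum_z\,(\p_z+\p_zg)\frac{\p}{\p\zeta_z}.
\end{equation}
Contraction identifies $\bigwedge^rT_S\otimes N_S$ with $\Omega_S^{\dim S-r}\otimes\cL_S$. It turns $D'$ into $\p$, up to a sign depending only on the bidegree. So $D'$ does not depend on the coordinates.

Where $x_Iy_1\cdots y_l\neq0$ we have $N_{I,\emptyset}=N$, so $D'$ acts there on the component $\alpha_I$ of a section of $\sA^{r,q}(N)$. Let $(v_a)$ be the frame \eqref{frame} and let $\hat v_a$ be the corresponding odd symbols. In the frame of $N$, formula \eqref{div} becomes
\begin{equation}\label{logdiv}
D'=\sum_a\,(v_a+c_a+v_ag)\frac{\p}{\p\hat v_a},
\end{equation}
where $c_a=q_j$ if $v_a=y_j\p_{y_j}$ and $c_a=0$ otherwise. This operator extends to all of $V_I$ and commutes with restriction to $x_i=0$. It therefore defines $D'\colon\sA^{r,q}(N)\to\sA^{r-1,q}(N)$, with $D'^2=0$ and $D'\bp+\bp D'=0$.

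\subsection{The residue complex}
Let $\mathcal C^{r,q}_{I,J}$ be the sheaf of $(0,q)$-currents on $V_{I,J}$, with values in $\bigwedge^rT_{V_{I,J}}\otimes N_{I,J}$, whose wave front set lies in the union of the conormal bundles of the $V_{I',J}$ with $I'\subset I$. For $i\in I$ and $j\in G\setminus J$ define
\begin{align*}
\delta_i&\colon\mathcal C^{r,q}_{I\setminus i,J}\to\mathcal C^{r,q+1}_{I,J},&
u\,e_{I\setminus i,J}&\longmapsto\bigl(\bp(1/x_i)\wedge u\bigr)e_{I,J},\\
\rho_j&\colon\mathcal C^{r,q}_{I,J}\to\mathcal C^{r-1,q}_{I,J\cup j},&
u\,e_{I,J}&\longmapsto\frac{\p u}{\p\zeta_{y_j}}\Big|_{y_j=0}\,e_{I,J\cup j}.
\end{align*}
The first map is a tensor product of currents. The restriction in the second exists because the wave front set avoids the conormal bundle of $y_j=0$. Both maps preserve the wave front condition \cite[Theorems 8.2.4 and 8.2.9]{Hor}. They do not depend on the coordinates, since $\bp(1/x_i)\otimes x_i$ and $dy_j\otimes y_j^{-1}$ are canonical along the respective divisors. Up to constants, they are the push-forward and the pull-back of $\cL$-valued currents.

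Put
\[
\mathcal C^{r,q}=\bigoplus_{I,J}\mathcal C_{I,J}^{r-|J|,\,q-|J|},\qquad \delta=\sum_i\delta_i,\qquad\rho=\sum_j\rho_j,\qquad D''=\bp-\delta+\rho .
\]
The operators $\bp$, $\delta$, $\rho$ and $D'$ are odd. Their formulas show that they have square zero and anticommute in pairs. For $D'$ this uses three facts: $g$ is the same holomorphic function on all strata, $\delta_iu$ does not involve $\zeta_{x_i}$, and $(\p/\p\zeta_{y_j})^2=0$. Thus $(\mathcal C,D',D'')$ is a double complex of fine sheaves on $X$.

\begin{proposition}\label{acyc}
The subcomplex $\im D'$ of $\mathcal C(X)$ is acyclic for $D''$.
\end{proposition}

\begin{proof}
The operator $D'$ acts on each stratum separately. Filter by $\dim V_I+|J|$, which both $\delta$ and $\rho$ increase. The graded pieces are direct sums of the complexes $(\im\p,\bp)$ of the strata. These are acyclic by Proposition \ref{orb}.
\end{proof}

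For $\alpha\in\sA^{r,q}(N)$ define $R\alpha\in\mathcal C^{r,q}$ as follows. Its components with $J\ne\emptyset$ are zero, and
\[
(R\alpha)_{I,\emptyset}=x_I^{-1}\beta_I\,e_{I,\emptyset},\qquad \beta_I=\prod_{j\in F}w_j^{mq_j-1}\cdot\alpha_I .
\]
This is just $\alpha_I$, regarded as a locally integrable form with values in $N_{I,\emptyset}$. The form $\beta_I$ is smooth, so the wave front condition holds.

\begin{proposition}\label{qis}
We have $RD'=D'R$ and $R\bp=D''R$. The map $R\colon(A^{r,\bullet}(N),\bp)\to(\mathcal C^{r,\bullet}(X),D'')$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Every term of $\beta_I$ that contains $\zeta_{x_i}$ is divisible by $x_i$. So in \eqref{div} the derivative $\p_{x_i}$ never meets a pole along $x_i=0$. Hence $D'R\alpha$ may be computed pointwise, which gives $RD'=D'R$.

The same divisibility gives $\bp(1/x_i)\wedge\beta_I=\bp(1/x_i)\wedge\beta_{I\setminus i}$. Therefore
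\[
\bp(x_I^{-1}\beta_I)=x_I^{-1}\bp\beta_I+\sum_{i\in I}\bp(1/x_i)\wedge x_{I\setminus i}^{-1}\beta_{I\setminus i},
\]
that is, $(\bp-\delta)R=R\bp$. Also $\rho R=0$, because $\p\beta_I/\p\zeta_{y_j}$ is divisible by $y_j$ for $j\in G$.

Both complexes consist of fine sheaves, so it remains to compare stalks. Filter $\mathcal C^{r,\bullet}$ by $\dim V_I$. The summand of the graded complex indexed by $I$ has differential $\bp+\rho$. By Lemma \ref{poinc} it is quasi-isomorphic to the holomorphic complex
\[
\textstyle\bigwedge^rT_{V_{I,\emptyset}}\otimes N_{I,\emptyset}\xrightarrow{\ \rho\ }\bigoplus_{|J|=1}\bigwedge^{r-1}T_{V_{I,J}}\otimes N_{I,J}\xrightarrow{\ \rho\ }\cdots .
\]
This is the standard resolution of the sheaf of polyvector fields that are logarithmic along $y_j=0$ for all $j\in G$.

Now take invariants under $w_j\mapsto e^{2\pi i/m}w_j$ for $j\in F$. Write a section as $f_0+f_1\wedge w_j\p_{w_j}$ in the frame of $N$. The poles of $f_0$ and $f_1$ along $w_j=0$ are allowed to have orders $mq_j-1$ and $mq_j$. Since $1\le mq_j<m$, the invariant sections are exactly those for which $f_0$ and $f_1$ are holomorphic in $y_j$.

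So the summand indexed by $I$ has cohomology only in degree zero, where it equals $x_I\bigwedge^rT'_I\otimes N$. By Lemma \ref{dolb}(b), $R$ identifies these sheaves with the graded pieces of $\PV^r(N)$. Thus $\mathcal C^{r,\bullet}$ resolves $\PV^r(N)$ through $R$, and Lemma \ref{dolb}(a) finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
The element $RD'\alpha=D'R\alpha$ lies in $\im D'$ and is $D''$-closed. By Proposition \ref{acyc} it is $D''$-exact. By Proposition \ref{qis}, $D'\alpha$ is $\bp$-exact. \qed

\section{Applications}\label{s5}

\subsection{Degeneration}
Put $d=\bp+D'$.

\begin{corollary}\label{deg}
In the setting of Theorem \ref{B}, let $\beta=\sum_{r'\le r}\beta_{r'}$ be $d$-exact, with $\beta_{r'}\in A^{r',\bullet}(N)$. Then $\beta_r$ is $\bp$-exact. Equivalently, the spectral sequence whose first page consists of the groups $H^q(X,\PV^r(N))$ degenerates at that page.
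\end{corollary}

\begin{proof}
Write $\beta=d\gamma$. Then $\beta_r=\bp\gamma_r+D'\gamma_{r+1}$ and $0=\bp\gamma_{r+1}+D'\gamma_{r+2}$. The second equation gives $\bp D'\gamma_{r+1}=0$. So $D'\gamma_{r+1}$ is $\bp$-exact by Theorem \ref{B}.
\end{proof}

\subsection{Unobstructed deformations}\label{s52}
\begin{proof}[Proof of Theorem \ref{A}]
There are finitely many weights in $(0,1)$. The Calabi--Yau condition is a system of affine linear equations in them with rational coefficients. It therefore has a rational solution with these weights still in $(0,1)$. The deformation problem does not depend on the weights, so we may assume that they are rational. Take $N=\cO_X$ and write $A^{r,q}=A^{r,q}(\cO_X)$.

Locally trivial deformations over an Artin algebra $A$ are classified by $H^1(X,\exp(\Theta\otimes\m_A))$. By Lemma \ref{dolb} and descent \cite{Hin}, they correspond to gauge classes of elements $\varphi\in A^{1,1}\otimes\m_A$ with
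\[
h(\varphi):=\bp\varphi-\tfrac12[\varphi,\varphi]=0 .
\]
Any $\varphi\in A^{1,1}\otimes\m_A$ is an even element of the algebra $A^{\bullet,\bullet}\otimes A$. By \eqref{logdiv}, the double commutator $[[D',\varphi],\varphi]$ is multiplication by $-[\varphi,\varphi]$. Hence
\begin{equation}\label{conj}
e^{-\varphi}\,d\,e^{\varphi}=\bp+[D',\varphi]+D'+h(\varphi).
\end{equation}

We prove two statements together, by induction on the length of the base.
\begin{enumerate}
\item[(i)] For each solution $\varphi$ over $A$ there is $s\in A^{0,0}\otimes A$ with $s\equiv1\bmod\m_A$ and $(\bp+[D',\varphi])s=0$.
\item[(ii)] Each solution over $A$ lifts along each small extension $A'\to A$.
\end{enumerate}
Statement (i) is trivial for $A=\C$. Assume (i) for $A$, and let $A'\to A$ be a small extension with kernel $\mathfrak j$. Choose arbitrary lifts $\varphi'$ and $s'$. Then $h=h(\varphi')$ lies in $A^{1,2}\otimes\mathfrak j$, and $u=(\bp+[D',\varphi'])s'$ lies in $A^{0,1}\otimes\mathfrak j$. Since $\m_{A'}\mathfrak j=0$, formula \eqref{conj} gives
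\[
d(e^{\varphi'}s')=u+h .
\]
Applying a linear projection $A'\to\mathfrak j$, we see that $u+h$ is $d$-exact in $A^{\bullet,\bullet}\otimes\mathfrak j$.

By Corollary \ref{deg}, $h=\bp\psi$ with $\psi\in A^{1,1}\otimes\mathfrak j$. Then $\varphi'-\psi$ is a solution, which proves (ii). If $\varphi'$ is already a solution, then $h=0$, and Corollary \ref{deg} gives $u=\bp f$ with $f\in A^{0,0}\otimes\mathfrak j$. Then $s'-f$ proves (i) for $A'$.
\end{proof}

\subsection{Smoothings}
Let $(X,D)$ be as in Theorem \ref{C}, with $X$ $d$-semistable of dimension $n$. As in \S\ref{s52}, we may assume that the weights are rational. In this subsection $X=\{x_1\cdots x_k=0\}$ locally, and all branches of $D$ are written $y_j=0$. Let $E$, $F$ and $G$ be the sets of indices $j\le l$ with $a_j=1$, $0<a_j<1$ and $a_j=0$ respectively.

By \cite[Proposition 1.1]{KN}, the $x_i$ can be chosen so that on overlaps they change, up to order, by units with product $1$. The $x_i$ and $y_1,\dots,y_l$ then define a logarithmic structure $M$ on $X$. It is smooth over the standard logarithmic point, with $t=x_1\cdots x_k\in M$. Put $\cM=M^{\rm gp}/t^{\Z}$. The sheaf $\Omega^\dagger$ of relative logarithmic $1$-forms is locally free. It is generated by $\dlog x_i$, $\dlog y_j$ $(j\le l)$ and $dy_j$ $(j>l)$, with the relation $\sum\dlog x_i=0$.

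A \emph{logarithmic deformation} over an Artin algebra $A$ with a given element $t\in\m_A$ is locally isomorphic to $\{x_1\cdots x_k=t\}$ with the divisors $y_j=0$. The obstruction to lifting it along a small extension is a class $o\in H^2(X,(\Omega^\dagger)^*)\otimes\mathfrak j$; see \cite[\S3]{Kat} and \cite[\S2]{KN}.

\medskip\noindent\textit{Step 1: a local system.}
Let $\sigma$ be the standard local generator of $\omega_X$, and let $g$ be the function of Lemma \ref{flat} for $N=\cO_X$. The multivalued section $\ell=e^g\sigma\prod y_j^{-a_j}$ is flat on each branch of $X$. Hence these sections span a rank one local system $\LL$ on $X\setminus\operatorname{Supp}\Delta$, which is unitary on each normalized component. Let $\LL_!$ be its extension by zero to $X$.

On a logarithmic deformation $X_A$, the sections $\ell\prod y_j^{a_j}$ generate a line bundle $L_A$. It has a relative logarithmic connection $\nabla$ with $\nabla\ell=0$, and it contains $\LL_!\otimes A$. The construction is compatible with isomorphisms of deformations. On the central fibre it gives $L=\omega_X$. Define
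\[
\cB=[\cO_X\xrightarrow{\ \exp\ }\cM]\otimes_\Z\LL_!,\qquad \lambda\colon\cB\longrightarrow[L\xrightarrow{\ \nabla\ }\Omega^\dagger\otimes L].
\]
Both complexes sit in degrees $0$ and $1$. The map is given by $\lambda(f\otimes\ell)=f\ell$ and $\lambda(b\otimes\ell)=\dlog b\otimes\ell$.

\medskip\noindent\textit{Step 2: all classes are topological.}

\begin{proposition}\label{surj}
The maps $\LL_!\to L$ and $\lambda$ induce surjections on hypercohomology in all degrees.
\end{proposition}

\begin{proof}
We work on root charts, where $\LL$ extends to a local system across $D$. For $\emptyset\ne P\subset\{1,\dots,k\}$ and $J\subset E$, put
\[
S=\{x_i=0\ (i\in P),\ y_j=0\ (j\in J)\}.
\]
These pieces glue to compact orbifolds in class $\sC$, on which $\LL$ is unitary. We write $\Tot$ for the total \v Cech complex. In it, $S$ has degree $|P|+|J|-1$, the coefficients are twisted by the sign local system $\det\Z^{P\sqcup J}$, and the \v Cech differential is the alternating sum of the restrictions.

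Pull back to $S$ the logarithmic structure generated by the $x_i$ and by the $y_j$ with $j\in G$ only. Let $\cM_S$ be its associated group modulo $t$. Define
\[
\cB_S=[\cO_S\to\cM_S\otimes\Q],\qquad \cK_S=\Omega_S^\bullet+\dlog\cM_S\wedge\Omega_S^{\bullet-1},
\]
the second being a subcomplex of the relative logarithmic de Rham complex. Put $W_0\cB_S=[\cO_S\to\cO_S^*\otimes\Q]$ and $W_0\cK_S=\Omega_S^\bullet$, and let $W_1$ be the whole complex in both cases. The Hodge filtration on $\cK_S$ is the filtration by form degree.

Using $\sum\dlog x_i=0$, we can write a local section of $\cK_S$ as
\[
\alpha_0+\sum_i\dlog x_i\wedge\alpha_i+\sum_{j\in G}\dlog y_j\wedge\alpha'_j,\qquad\sum_{i\in P}\alpha_i=0,
\]
with holomorphic coefficients. Take the $\alpha_i$ for $i\in P$, and restrict the remaining $\alpha_i$ and $\alpha_j'$ to their divisors $S'\subset S$. This gives a canonical isomorphism
\[
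\Gr_1^W\cK_S\simeq\Bigl(\Omega_S^\bullet\otimes\Lambda\ \oplus\ \bigoplus_{S'}\Omega^\bullet_{S'}\Bigr)[-1],\qquad\Lambda=\Bigl\{c\in\Q^P:\sum c_i=0\Bigr\}.
\]
In the same way, $\Gr_1^W\cB_S\simeq(\Lambda\oplus\bigoplus\Q_{S'})[-1]$, and $W_0\cB_S\simeq2\pi i\,\Q$. By the holomorphic Poincar\'e lemma, $(\mathrm{id},\dlog)\colon\cB_S\otimes\C\to\cK_S$ is a $W$-filtered quasi-isomorphism.

Tensor these complexes with the sign local system and with the real local system underlying $\LL$. The local system $\Lambda$ has finite monodromy. So, by Corollary \ref{pure}(a), each $\Gr^W_w$ has a degenerate Hodge spectral sequence and its $i$-th cohomology is pure of weight $i+w$. We thus have real mixed Hodge complexes, compatible with the restriction maps.

By Deligne's theorems \cite[8.1.15 and 8.1.9]{Del}, their total complex is a mixed Hodge complex, and its Hodge spectral sequence degenerates at $E_1$. Hence the cohomology of $\Tot(\cK_S\otimes\LL)$ surjects onto that of its quotient by forms of degree at least two. The same argument for $W_0$ shows that the cohomology of $\Tot(\Omega^\bullet_S\otimes\LL)$ surjects onto that of $\Tot(\cO_S\otimes\LL)$.

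It remains to identify these complexes, and we begin with the quotients. Summing over $P$ resolves a locally free sheaf by its restrictions to the intersections of the branches. Summing over $J$ then resolves the forms that vanish on each $y_j=0$ with $j\in E$. For $j\in F$ we have $1\le ma_j<m$, so the invariants are generated by $w_j^{ma_j}\ell$ and $w_j^{ma_j}\dlog w_j\otimes\ell$. Therefore the two quotients resolve $[L\to\Omega^\dagger\otimes L]$ and $L$.

Finally, the natural maps $\cB\to\Tot(\cB_S\otimes\LL)$ and $\LL_!\to\Tot(\Omega_S^\bullet\otimes\LL)$ are quasi-isomorphisms. To see this, note that the stalks of the cohomology sheaves of $\cB_S$ at a given point do not depend on $(P,J)$. The sum over $P$ gives the cochain complex of a simplex, which settles the points outside $\operatorname{Supp}\Delta$. On a branch with $j\in E$, the sum over $J$ is acyclic. On a branch with $j\in F$, the invariants vanish, because $w_j\mapsto e^{2\pi i/m}w_j$ acts non-trivially on $\LL$ and trivially on those stalks.
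\end{proof}

Induction on the length of a finite $A$-module $Q$ now shows that
\begin{equation}\label{dev}
H^*(X,\LL_!\otimes Q)\longrightarrow H^*(X,L_A\otimes_AQ)\quad\text{is surjective.}
\end{equation}
Indeed, the left side is an exact functor of $Q$, and the case $Q=\C$ is Proposition \ref{surj}.

\medskip\noindent\textit{Step 3: the obstruction vanishes.}
Let $X_A$ be a logarithmic deformation, and let $A'\to A$ be a small extension with any lift of $t$. Since $L=\omega_X$, Serre duality shows that it suffices to prove
\[
o\lrcorner\,\eta=0\ \text{ in } H^n(X,L)\otimes\mathfrak j\quad\text{for all }\eta\in H^{n-2}(X,\Omega^\dagger\otimes L).
\]
We use \v Cech cochains, refining the cover when necessary.

Choose local lifts of $X_A$ to $A'$, and lifts of the gluing isomorphisms. Primes will denote the resulting local sheaves. The usual formula, using these isomorphisms, defines an operator $\check\delta'$ on cochains that lifts the \v Cech differential $\check\delta$. The failure of the cocycle condition is a cocycle representing $o$. For cochains $c$ of $L'$ and $b$ of $\cM'$ this means
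\begin{equation}\label{curv}
\check\delta'^2c=o\lrcorner\,\nabla c,\qquad \check\delta'^2b=\exp(o\lrcorner\,\dlog b).
\end{equation}

By Proposition \ref{surj}, the class of $(0,\eta)$ in $\mathbb H^{n-1}([L\to\Omega^\dagger\otimes L])$ comes from $\cB$. So there are cochains $f\in C^{n-1}(\cB^0)$, $b\in C^{n-2}(\cB^1)$ and $c\in C^{n-2}(L)$ with
\[
\check\delta f=0,\qquad\check\delta b=\exp f,\qquad\lambda f=\check\delta c,
\]
such that the cocycle $\lambda b-\nabla c$ represents $\eta$. We denote this cocycle by $\eta$ as well.

Lift $b$ and $c$ to cochains $b'$ and $c'$ over $A'$. The exponential is an isomorphism from the kernel of $\cB'^0\to\cB^0$ to the kernel of $\cB'^1\to\cB^1$. Hence $f$ has a unique lift $f'$ with $\exp f'=\check\delta'b'$. By \eqref{curv} and the same isomorphism, $\check\delta'f'=o\lrcorner\,\dlog b$. The cochain $e=\lambda f'-\check\delta'c'$ has values in $\m_{A'}L'$, and
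\[
\check\delta'e=o\lrcorner\,(\lambda b-\nabla c)=o\lrcorner\,\eta .
\]

Modulo $\mathfrak j$, the cochain $e$ is therefore a cocycle of $L_A\otimes_A\m_A$. By \eqref{dev},
\[
e\equiv\kappa+\check\delta'e_1\pmod{\mathfrak j},
\]
where $\kappa$ is a cocycle of $\LL_!\otimes\m_{A'}$ and $e_1$ has values in $\m_{A'}L'$. We have $\check\delta'\kappa=0$, because the gluing maps act trivially on $\LL_!$. We have $\check\delta'^2e_1=0$, because $\m_{A'}\mathfrak j=0$. So $e-\kappa-\check\delta'e_1$ is a cochain of $L\otimes\mathfrak j$ with coboundary $o\lrcorner\,\eta$. This proves that logarithmic deformations are unobstructed.

\medskip\noindent\textit{Step 4: convergence.}
Let $\widetilde D\to X$ be the finite unramified map obtained by separating the branches $y_j=0$. Step 3 gives compatible deformations of this map over all the rings $\C[t]/(t^i)$. The spaces $X$ and $\widetilde D$ have semi-universal deformations \cite{Dou}. The maps between their fibres are parametrized by an open subset of a relative Douady space \cite{Pou}. We thus obtain a formal arc in a complex space. By Artin's theorem \cite{Art}, some convergent arc agrees with it modulo $t^2$.

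The total space $\mathcal X$ of the resulting family is locally given by $x_1\cdots x_k=t+t^2h$, with $h$ holomorphic. So $\mathcal X$ is smooth near $X$, and $t$ is a unit times $x_1\cdots x_k$. The deformed branches of $D$ have equations $y_j+th_j=0$, whose left sides can be taken as coordinates. After shrinking the disc, we obtain (2) of Theorem \ref{C}. The implication from (2) to (1) is in \cite{F1}. This proves Theorem \ref{C}. \qed

\begin{proof}[Proof of Corollary \ref{D}]
By Bertini's theorem, a general member $D$ of $|\omega_X^{-m}|$ is transverse to all intersections of branches of $X$. Give it the weight $1/m$ and apply Theorem \ref{C}.
\end{proof}

\section{Sharpness}\label{s6}

\begin{proposition}
Let $\varepsilon>0$. There are projective simple normal crossing pairs with $c_1(K_X+\sum a_iD_i)=0$ and obstructed locally trivial deformations, one with all $a_i\in[0,1+\varepsilon]$ and one with all $a_i\in[-\varepsilon,1]$.
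\end{proposition}

\begin{proof}
Let $T$ be an abelian surface with linear coordinates $u_1,u_2$, and let $n>1/\varepsilon$. On $X=T\times\mathbb P^n$ take the divisors $z_1=0,\dots,z_n=0$, each with weight $1+1/n$. The vector fields $v_1=z_0\p_{z_0}$ and $v_2=z_1\p_{z_0}$ are tangent to these divisors, and $[v_1,v_2]=-v_2$. For $\varphi=d\bar u_1\otimes v_1+d\bar u_2\otimes v_2$, the class $[\varphi,\varphi]=-2\,d\bar u_1\wedge d\bar u_2\otimes v_2$ is non-zero by the K\"unneth formula. So $\varphi$ is obstructed.

Next let $X$ be a surface with ample canonical bundle and obstructed deformations \cite{Vak}. For large $m$, take a smooth $D\in|mK_X|$ with weight $-1/m$. Since $H^1(X,mK_X)=0$, the divisor $D$ extends to every infinitesimal deformation of $X$. If $(X,D)$ were unobstructed, then $X$ would be too.
\end{proof}

\begin{remark}
Some restriction on the singularities is also necessary. Wahl \cite{Wah} constructed a plane curve $C$ with only nodes and cusps whose locally trivial deformations are obstructed. Its degree $e$ satisfies $3/e<5/6$. So $(\mathbb P^2,\frac3eC)$ is a Kawamata log terminal Calabi--Yau pair for which the conclusion of Theorem \ref{A} fails.
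\end{remark}

By Proposition \ref{acyc}, the solution in Theorem \ref{B} can be chosen $D'$-exact in the residue complex. Among smooth logarithmic forms this is false, already in the setting of \cite{Z1}.

\begin{proposition}
Let $X$ be a connected compact K\"ahler manifold and $D$ a simple normal crossing divisor. Let $L$ be $\Q$-linearly equivalent to $\sum q_jD_j$, with rational $q_j\in[0,1]$ that are not all zero. If $\alpha\in A^{0,q}(X,L^*)$ is $\bp$-closed and not $\bp$-exact, then $\bp\chi=D'\alpha$ has no solution of the form $\chi=D'\gamma$ with $\gamma\in A^{0,q-1}(X,L^*)$.
\end{proposition}

Such an $\alpha$ exists, for instance, when $X=\mathbb P^1$, $D=\{0\}+\{\infty\}$, $L=\cO_X(D)$ and $q=1$.

\begin{proof}
A solution of this form would give $D'\beta=0$, where $\beta=\alpha+\bp\gamma$. Work near a general point of a divisor $D_j=\{y=0\}$ with $q_j>0$. In a suitable holomorphic frame of $L^*$ we have $D'=\p+q_j\,dy/y$.

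For each coefficient $f$ of $\beta$, the function $|y|^{2q_j}f$ is continuous, and it is antiholomorphic away from $D_j$. So it is antiholomorphic. If it were non-zero, then on a general transverse disc $f$ would be $\bar y^{\,i}|y|^{-2q_j}$ times a smooth unit, for some $i\geq0$. Such a function is not smooth. Hence $\beta$ vanishes on an open set.

In flat frames on the connected manifold $X\setminus D$, the coefficients of $\beta$ are antiholomorphic. Therefore $\beta=0$, which contradicts the choice of $\alpha$.
\end{proof}

\end{document}
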